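\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\mathrm{pt}}

\title{A Short Proof of the Classification of Twists on the Torus\\
Equivariant under the 2-Dimensional Point Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gomi determined the twists of equivariant $K$-theory on the torus, together with their filtration by geometric type, for the point groups of all $2$-dimensional space groups. His proof goes through the thirteen actions by three different methods. We give one short argument for all of them. A fixed point splits the Leray--Serre spectral sequence, and the three summands are read off from the presentation of a dihedral group by two reflections. The answer depends only on the parity of the order of rotation and on the two reflections modulo~$2$. The method also classifies the twists of the Freed--Moore $K$-theory.
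\end{abstract}

\section{Introduction}\label{sec:intro}

The bands of a crystalline insulator define a class in the equivariant $K$-theory of a torus, and this class is in general twisted \cite{FM,SSG}. One therefore wants to know which twists exist. For a finite group $G$ acting on a space $X$, the ungraded twists form the Borel cohomology group $H^3_G(X;\Z)$ \cite{FHT}. The Leray--Serre spectral sequence of $EG\times_G X\to BG$ filters this group as
\[
H^3_G(X;\Z)=F^0\supset F^1\supset F^2\supset F^3\supset F^4=0,
\qquad F^p/F^{p+1}=E_\infty^{p,3-p}.
\]
For a torus with a fixed point, the filtration records how a twist can be realized \cite[Section~3]{Go}. The classes in $F^1$ come from central extensions of the action groupoid, those in $F^2$ from group $2$-cocycles with values in $C(X,U(1))$, and those in $F^3$ from group $2$-cocycles with values in $U(1)$. Gomi \cite{Go} computed all these groups in dimension two, and the purpose of this paper is to simplify his proof.

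To state the result, let $S$ be a $2$-dimensional space group with lattice $\Pi\subset\R^2$ and point group $P\subset{\rm O}(2)$. The group $P$ acts linearly on $T^2=\R^2/\Pi$. Either $P=\Z_n$ is generated by a rotation $C$ of order $n$, or
\[
P=D_n=\langle \sigma,\tau \mid \sigma^2,\ \tau^2,\ (\sigma\tau)^n\rangle
\]
is generated by two reflections whose product $C=\sigma\tau$ is a rotation of order $n$. In the dihedral case we put $R=\{\sigma,\tau\}$, a set with one element when $n=1$, and define
\[
e=\begin{cases}1 & (n \text{ even}),\\ 0 & (n\text{ odd}),\end{cases}
\qquad\qquad
s=\#\{\rho\in R \mid \rho \text{ acts trivially on } \Pi/2\Pi\}.
\]

\begin{thm}[{\cite[Theorem~1.1]{Go}}]\label{thm:main}
For the point group $P$ of any $2$-dimensional space group we have $H^3_P(T^2;\Z)=F^0=F^1$. This group is zero if $P$ preserves the orientation. If $P=D_n$, then
\[
H^3_P\big(T^2;\Z\big)\cong\Z_2^{\oplus(e+s+1)},\qquad
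F^2\cong\Z_2^{\oplus(e+s)},\qquad F^3\cong\Z_2^{\oplus e},
\]
and $E_\infty^{1,2}\cong\Z_2$, $E_\infty^{2,1}\cong\Z_2^{\oplus s}$. The values for the $17$ space groups are those in Fig.~{\rm\ref{fig:list}}.
\end{thm}

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c||c|c|c||c|c|}
\hline
S & P & e & s & H^3_P(T^2;\Z) & F^2 & F^3 & E_\infty^{1,2} & E_\infty^{2,1}\\
\hline
\textsf{p1, p2, p3, p4, p6} & \Z_n & & & 0&0&0&0&0\\ \hline
\textsf{pm/pg} & D_1 &0&1& \Z_2^{\oplus2}&\Z_2&0&\Z_2&\Z_2\\ \hline
\textsf{cm} & D_1 &0&0& \Z_2&0&0&\Z_2&0\\ \hline
\textsf{pmm/pmg/pgg} & D_2 &1&2& \Z_2^{\oplus4}&\Z_2^{\oplus3}&\Z_2&\Z_2&\Z_2^{\oplus2}\\ \hline
\textsf{cmm} & D_2 &1&0& \Z_2^{\oplus2}&\Z_2&\Z_2&\Z_2&0\\ \hline
\textsf{p3m1, p31m} & D_3 &0&0& \Z_2&0&0&\Z_2&0\\ \hline
\textsf{p4m/p4g} & D_4 &1&1& \Z_2^{\oplus3}&\Z_2^{\oplus2}&\Z_2&\Z_2&\Z_2\\ \hline
\textsf{p6m} & D_6 &1&0& \Z_2^{\oplus2}&\Z_2&\Z_2&\Z_2&0\\ \hline
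\end{array}
\]
\caption{The group of twists and its filtration. Space groups separated by a slash give the same action on $T^2$. The orientation is preserved exactly in the first row.}\label{fig:list}
\end{figure}

The proof in \cite{Go} uses Gysin sequences for two of the actions, an equivariant stable splitting with Mayer--Vietoris sequences for five, and equivariant cell decompositions for the five hexagonal ones. A shorter route can be assembled from the literature. Adem and Pan \cite[Theorem~3.4]{AP} show that the spectral sequence collapses without extension problems. They reduce to Sylow subgroups and construct a compatible action on a free resolution of the lattice for each representation in turn. One must then supply the second cohomology of each point group with lattice coefficients, known from the classification of plane groups \cite{Hi}, and the Schur multipliers \cite{Ka}. More recently, Liu, Zhang and Zhao \cite{LZZ} tabulated the groups $H^3$ by computer, and Hughes \cite{Hu} treated the analogous hyperbolic groups by a cellular spectral sequence.

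Our proof uses none of these results. It needs no cell decomposition, explicit resolution, Sylow reduction or table of cohomology groups. The spectral sequence is split by comparing $T^2$ with a fixed point $\pt$ and with the pair $(T^2,T^2\setminus\pt)$. The summands are then found by asking whether the relations of $P$ lift to a given extension. The individual space groups enter only at the end, when $s$ is read off from their matrices.

The tools themselves are known. The splitting argument is the standard one for a surface bundle with a section; see Morita \cite{Mo} and the account in \cite[Section~3]{KR}. It is also close to Gomi's stable splitting \cite[Lemmas~4.4 and~4.5]{Go}, which follows \cite{FM}. That splitting requires an invariant wedge of two circles, which the hexagonal actions lack, whereas the complement of a fixed point is always invariant. The use of Coxeter relations to compute cohomology with lattice coefficients goes back to Maxwell \cite{Ma}, and Lemma~\ref{lem:schur} is the classical computation of the Schur multiplier of $D_n$. Our contribution is to combine these ideas into a uniform proof, with the formula in $e$ and $s$ as its outcome.

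The twists of the Freed--Moore $K$-theory \cite{FM} can be treated in the same way. For a homomorphism $\phi\colon P\to\{\pm1\}$ and a $P$-module $A$, let $A_\phi$ denote $A$ with the action of each $g\in P$ multiplied by $\phi(g)$. The relevant group is $H^3_P(T^2;\Z_\phi)$, filtered as before. Substituting the values of $e$ and $s$ in the next theorem gives the table in \cite[Theorem~1.5]{Go}.

\begin{thm}\label{thm:twisted}
Let $P$ be as above and let $\phi$ be non-trivial. Then
\[
H^3_P\big(T^2;\Z_\phi\big)=F^1\cong\Z_2^{\oplus(a+b+c)},\qquad
F^2\cong\Z_2^{\oplus(a+b)},\qquad F^3\cong\Z_2^{\oplus a},
\]
and $E_\infty^{1,2}\cong\Z_2^{\oplus c}$, $E_\infty^{2,1}\cong\Z_2^{\oplus b}$, where $a$, $b$, $c$ are as follows:
\[
\begin{array}{|c||c|c|c|c|c|}
\hline
 & \Z_2 & \Z_4,\ \Z_6 & D_n,\ \phi=\det & D_2,\ \phi\ne\det & D_4,\ D_6,\ \phi\neq\det\\ \hline
a & 1&1&e+1&2&2\\
b & 2&0&s&s+1&s\\
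c & 1&1&0&1&1\\ \hline
\end{array}
\]
\end{thm}

In Section~\ref{sec:ss} we split the spectral sequence, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}. Section~\ref{sec:twisted}, which is not needed for that theorem, proves Theorem~\ref{thm:twisted}. The matrices of the generating reflections are listed in the Appendix.

\section{The Leray--Serre spectral sequence}\label{sec:ss}

Let $G$ be a finite group and $\phi\colon G\to\{\pm1\}$ a homomorphism, possibly trivial. A pair $(X,Y)$ of $G$-spaces has a Leray--Serre spectral sequence
\[
E_2^{p,q}=H^p\big(G;H^q(X,Y;\Z)_\phi\big)\Longrightarrow H^{p+q}_G(X,Y;\Z_\phi),
\]
which is natural in the pair. It comes from the double complex of group cochains with values in singular cochains (cf.\ \cite[Chapter~VII]{Br}).

\begin{prop}\label{prop:split}
Suppose that $G$ acts on $T^2$ with a fixed point $\pt$. Then $E_2=E_\infty$, and for every $k$ there is an isomorphism
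\[
H^k_G\big(T^2;\Z_\phi\big)\cong E_2^{k,0}\oplus E_2^{k-1,1}\oplus E_2^{k-2,2}
\]
under which $F^p$ is the sum of the terms whose first index is at least $p$.
\end{prop}

\begin{proof}
Consider the equivariant inclusions
\[
i\colon \pt\to T^2,\qquad j\colon \big(T^2,\varnothing\big)\to\big(T^2,T^2\setminus\pt\big).
\]
The ordinary cohomology of $\pt$ lies in degree $0$, where $i^*$ is bijective. That of $(T^2,T^2\setminus\pt)$ lies in degree $2$, where $j^*$ is bijective because $T^2$ is closed, connected and orientable. So the spectral sequences of the point and of the pair each have a single row and no differentials. On $E_2$, the maps $i^*$ and $j^*$ identify these rows with the rows $q=0$ and $q=2$ for $T^2$.

By naturality, no non-zero $d_2$ for $T^2$ ends in the row $q=0$ or starts in the row $q=2$. As there are only the rows $q=0,1,2$, we get $d_2=0$. The same reasoning then gives $d_3=0$, so $E_2=E_\infty$.

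The filtration reads $H^k_G(T^2;\Z_\phi)=F^{k-2}\supset F^{k-1}\supset F^k\supset0$, and we have just seen that the composites
\begin{gather*}
H^k_G\big(T^2,T^2\setminus\pt;\Z_\phi\big)\xrightarrow{\ j^*\ }F^{k-2}\longrightarrow F^{k-2}/F^{k-1},\\
F^k\longrightarrow F^{k-1}\xrightarrow{\ i^*\ }H^k_G(\pt;\Z_\phi)
\end{gather*}
are isomorphisms. Hence $F^{k-1}$ is a direct summand of $F^{k-2}$, and $F^k$ is a direct summand of $F^{k-1}$.
\end{proof}

A point group $P$ fixes the origin of $T^2$. The inner product identifies the $P$-module $H^1(T^2;\Z)=\operatorname{Hom}(\Pi,\Z)$ with the dual lattice $L\subset\R^2$, on which $P$ acts through $P\subset{\rm O}(2)$. Also $H^2(T^2;\Z)=\Z_{\det}$. Taking $k=3$, we obtain $F^0=F^1$ and
\begin{equation}\label{eq:split}
H^3_P\big(T^2;\Z_\phi\big)\cong H^3(P;\Z_\phi)\oplus H^2(P;L_\phi)\oplus H^1(P;\Z_{\phi\cdot\det}).
\end{equation}
The summands are $E_\infty^{3,0}$, $E_\infty^{2,1}$ and $E_\infty^{1,2}$. The first is $F^3$, and the first two make up $F^2$.

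\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Some standard facts}

We use three textbook facts about a finite group $G$ and a $G$-module $A$ \cite[Chapters~III and~IV]{Br}.
\begin{itemize}\itemsep=0pt
\item[(A)] If $A$ is a real vector space, then $H^p(G;A)=0$ for $p>0$. In particular, $H^3(G;\Z_\phi)\cong H^2(G;U(1)_\phi)$.
\item[(B)] $H^2(G;A)$ is the group of classes of extensions of $G$ by the module $A$ under the Baer sum, and its zero is the split extension. Thus, given a presentation of $G$, an extension represents zero exactly when the generators $g$ have lifts $\hat g$ satisfying the relations.
\item[(C)] If $G=\langle g\rangle$ has order $k$, then $H^2(G;A)\cong A^g/(1+g+\dots+g^{k-1})A$, the class of an extension being that of $\hat g^k$.
\end{itemize}

\subsection{The three summands}

\begin{lem}\label{lem:H1}
For a homomorphism $\chi\colon P\to\{\pm1\}$, the group $H^1(P;\Z_\chi)$ is $0$ if $\chi$ is trivial, and $\Z_2$ otherwise.
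\end{lem}

\begin{proof}
By (A), it is the cokernel of the map $\R_\chi\to(\R/\Z)_\chi$ on $P$-invariants. This map is $\R\to\R/\Z$ in the first case and $0\to\{0,\frac12\}$ in the second.
\end{proof}

\begin{lem}\label{lem:H2}
$H^2(\Z_n;L)=0$ and $H^2(D_n;L)\cong\Z_2^{\oplus s}$.
\end{lem}

\begin{proof}
For $n\ge2$ the rotation $C$ fixes no non-zero vector of $\R^2$. With (C), this settles the cyclic case. For $P=D_n$ we claim that restriction gives an isomorphism
\begin{equation}\label{eq:res}
H^2(P;L)\longrightarrow\bigoplus_{\rho\in R}H^2(\langle\rho\rangle;L)=\bigoplus_{\rho\in R}L^\rho/(1+\rho)L .
\end{equation}
There is nothing to prove if $n=1$, so let $n\geq2$. In any extension of $P$ by $L$ or by $\R^2$, and for any lifts $\hat\sigma$ and $\hat\tau$, the element $(\hat\sigma\hat\tau)^n$ is a vector commuting with the lift $\hat\sigma\hat\tau$ of $C$. It is therefore fixed by $C$, hence zero. In other words, \emph{the relation $(\hat\sigma\hat\tau)^n=1$ holds automatically}.

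If both restrictions of an extension split, we can choose lifts with $\hat\sigma^2=\hat\tau^2=1$, and then the extension splits by (B). So \eqref{eq:res} is injective. Next, given $x\in L^\sigma$ and $y\in L^\tau$, take $\hat\sigma=(x/2,\sigma)$ and $\hat\tau=(y/2,\tau)$ in $\R^2\rtimes P$. Their squares are $x$ and $y$. Let $\hat P$ be the subgroup generated by $L$, $\hat\sigma$ and $\hat\tau$. The quotient $\hat P/L$ maps onto $P$ and is generated by two elements satisfying the relations of $P$, so $\hat P/L\cong P$. This extension restricts to $(x,y)$, so \eqref{eq:res} is surjective.

For a reflection $\rho$ we have $L^\rho\cong\Z$ and $L^\rho\cap 2L=2L^\rho\subset(1+\rho)L$. Hence $L^\rho/(1+\rho)L$ is $\Z_2$ if $(1+\rho)L\subset2L$, and $0$ otherwise. The condition says that $\rho$ acts trivially on $L/2L$, or equivalently on its dual $\Pi/2\Pi$.
\end{proof}

\begin{lem}\label{lem:schur}
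$H^3(\Z_n;\Z)=0$ and $H^3(D_n;\Z)\cong\Z_2^{\oplus e}$.
\end{lem}

\begin{proof}
By (A) we may compute $H^2(P;U(1))$, which vanishes for cyclic $P$ by (C). In a central extension of $D_n$ by $U(1)$, choose lifts with $\hat\sigma^2=\hat\tau^2=1$. They are unique up to sign. The element $z=(\hat\sigma\hat\tau)^n\in U(1)$ is central, and conjugation by $\hat\sigma$ inverts it, so $z=\pm1$. Changing the sign of one lift multiplies $z$ by $(-1)^n$, and the extension splits exactly when $z=1$ for some choice of signs.

For odd $n$, every extension therefore splits. For even $n$, the sign $z$ defines an injective homomorphism $H^2(D_n;U(1))\to\{\pm1\}$. It takes the value $-1$ on the class induced from the central extension $1\to\{\pm1\}\to D_{2n}\to D_n\to1$.
\end{proof}

\subsection{Conclusion of the proof}

Apply \eqref{eq:split} with $\phi$ trivial. By Lemmas~\ref{lem:schur}, \ref{lem:H2} and~\ref{lem:H1}, the three summands are all zero if $P=\Z_n$, and they are $\Z_2^{\oplus e}$, $\Z_2^{\oplus s}$ and $\Z_2$ if $P=D_n$. The values of $s$ in Fig.~\ref{fig:list} are read off from the Appendix. This proves Theorem~\ref{thm:main}.\qed

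\section{The twisted case}\label{sec:twisted}

Let $\phi$ be non-trivial. If $P=D_n$ and $\phi\ne\det$, then $\phi(\sigma)\neq\phi(\tau)$, so $\phi(C)=-1$ and $n$ is even. Lemma~\ref{lem:H1} gives the last summand of \eqref{eq:split}, and with it the value of $c$. Theorem~\ref{thm:twisted} now follows from the next two lemmas.

\begin{lem}
$H^2(P;L_\phi)\cong\Z_2^{\oplus b}$, with $b$ as in Theorem~{\rm\ref{thm:twisted}}.
\end{lem}

\begin{proof}
Put $M=L_\phi$. A reflection $\rho$ acts on $M$ by $\pm\rho$, which is again a reflection and agrees with $\rho$ modulo $2$. For $n\ge2$, the element $C$ acts by the rotation $\phi(C)C$, which is non-trivial unless $n=2$ and $\phi(C)=-1$. Apart from this exception, the proof of Lemma~\ref{lem:H2} applies unchanged.

In the exceptional case $C$ acts trivially on $M$. For $P=\Z_2$, fact (C) gives $M/2M\cong\Z_2^{\oplus2}$. For $P=D_2=\langle\sigma\rangle\times\langle C\rangle$, fact (A) gives $H^2(P;M)\cong H^1(P;A)$ with $A=M\otimes\R/\Z$. A crossed homomorphism $f\colon P\to A$ amounts to a pair $u=f(\sigma)$, $v=f(C)$ with
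\[
(1+\sigma)u=0,\qquad 2v=0,\qquad \sigma v=v,
\]
and the principal ones are the pairs $((\sigma-1)t,0)$ with $t\in A$. Thus
\[
H^2(P;M)\cong H^1(\langle\sigma\rangle;A)\oplus(M/2M)^\sigma\cong H^2(\langle\sigma\rangle;M)\oplus(M/2M)^\sigma .
\]
Recall that $\tau=-\sigma$ in ${\rm O}(2)$. If $\sigma$ is trivial modulo $2$, then $s=2$ and the group is $\Z_2\oplus\Z_2^{\oplus2}$. Otherwise $s=0$ and the group is $0\oplus\Z_2$. In both cases $b=s+1$.
\end{proof}

\begin{lem}
$H^3(P;\Z_\phi)\cong\Z_2^{\oplus a}$, with $a$ as in Theorem~{\rm\ref{thm:twisted}}.
\end{lem}

\begin{proof}
We compute $H^2(P;U(1)_\phi)$. If $g\in P$ has order $k$ and $\phi(g)=-1$, then (C) gives $H^2(\langle g\rangle;U(1)_\phi)=\{\pm1\}$. This settles the cyclic case. It also shows that, in any extension, $\epsilon(g)=\hat g^k$ is a sign independent of the lift. Since $\pm1$ is central, $\epsilon(g)$ depends only on the conjugacy class of $g$.

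Let $P=D_n$, and name the reflections so that $\phi(\sigma)=-1$. Put $h=\tau$ if $\phi=\det$, and $h=C$ otherwise. Then $\phi(h)=-1$, and $P$ is presented by the generators $\sigma$, $h$ and the relations prescribing the orders of $\sigma$, $h$ and $\sigma h$. Let $m$ be the order of $\sigma h$. As $\phi(\sigma h)=1$, multiplying $\hat\sigma$ by $u\in U(1)$ multiplies $(\hat\sigma\hat h)^m$ by $u^m$. So we can always arrange $(\hat\sigma\hat h)^m=1$. By (B), the homomorphism
\[
(\epsilon(\sigma),\epsilon(h))\colon\ H^2(P;U(1)_\phi)\longrightarrow\{\pm1\}^2
\]
is injective.

To find its image, we use extensions by $\{\pm1\}\subset U(1)_\phi$. The pull-back of $\Z_4\to\Z_2$ along a homomorphism $\psi\colon P\to\{\pm1\}$ has $\hat\rho^2=\psi(\rho)$ for every reflection $\rho$.
\begin{itemize}\itemsep=0pt
\item If $\phi=\det$ and $n$ is even, then $\psi(\sigma)$ and $\psi(\tau)$ are arbitrary. Hence $a=2$.
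\item If $\phi=\det$ and $n$ is odd, then $\sigma$ and $\tau$ are conjugate, so the image lies in the diagonal. The choice $\psi=\det$ gives $(-1,-1)$. Hence $a=1$.
\item If $\phi\neq\det$, then $\psi=\phi$ gives a class with $\epsilon(\sigma)=-1$, while $D_{2n}\to D_n$ gives $(1,-1)$. Hence $a=2$.\qedhere
\end{itemize}
\end{proof}

\appendix
\section{The list of point group actions}

We follow the labels of \cite[Appendix~A]{Go}. Put
\[
m_1=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
m_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
m_3=\begin{pmatrix}1&1\\0&-1\end{pmatrix}.
\]
In the basis of $\Pi$ indicated, the generating reflections of the dihedral point groups can be taken as below. Among these matrices, only $\pm m_1$ are congruent to the identity modulo $2$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|}
\hline
\text{basis of }\Pi & S & R & n & s\\ \hline
(1,0),\ (0,1) & \textsf{pm/pg} & m_1 &1&1\\
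 & \textsf{pmm/pmg/pgg} & m_1,\ -m_1 &2&2\\
 & \textsf{p4m/p4g} & m_1,\ m_2 &4&1\\ \hline
(1,1),\ (-1,1) & \textsf{cm} & m_2 &1&0\\
 & \textsf{cmm} & m_2,\ -m_2 &2&0\\ \hline
(1,0),\ (1/2,\sqrt3/2) & \textsf{p3m1} & m_2,\ -m_3 &3&0\\
 & \textsf{p31m} & -m_2,\ m_3 &3&0\\
 & \textsf{p6m} & m_2,\ m_3 &6&0\\ \hline
\end{array}
\]

\end{document}
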